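\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\calL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\title{Dehn-Seidel twist, $C^0$ symplectic topology and gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Jannaud's theorem: in a Liouville domain with $2c_1=0$ containing an $A_2$-configuration, no non-zero power of the squared Dehn-Seidel twist lies in the identity component of the group of symplectic homeomorphisms.

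The $C^0$ part of the proof consists in rescaling the fibres of a Weinstein neighbourhood. The smooth part is an explicit estimate of Lagrangian phases. Holomorphic curves enter only through the existence and invariance of graded Floer cohomology. No barcodes, spectral invariants, exact triangles or theorems on nearby Lagrangians are used.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Throughout, $(M^{2n},\omega)$ is a compact symplectic manifold, possibly with boundary, and $n\geq2$. We write $\Symp(M,\omega)$ for the group of all its symplectomorphisms, with no condition at the boundary, and $\Ham(M,\omega)$ for the subgroup generated by Hamiltonians supported in the interior. Lagrangian spheres always lie in the interior.

\subsubsection*{$C^0$ symplectic topology}

A homeomorphism of $M$ is called \emph{symplectic} when it is a uniform limit of symplectomorphisms. By the Gromov-Eliashberg theorem \cite{El87}, this agrees with the usual notion for diffeomorphisms. Symplectic homeomorphisms form a group $\overline{\Symp}(M,\omega)$, which we equip with the distance
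$$d_{C^0}(f,g)=\sup_{x\in M}d(f(x),g(x)),$$
where $d$ is a Riemannian distance. Since $M$ is compact, including the distance between the inverses would give the same topology. Smooth rigidity does not always survive in this group: the Arnold conjecture, for instance, fails for uniform limits of Hamiltonian diffeomorphisms \cite{BHS18}.

\subsubsection*{Dehn twists and mapping class groups}

A Lagrangian embedding $l:S^n\to M$ determines, up to isotopy, a symplectomorphism $\tau_l$ supported near its image. This is the \emph{Dehn-Seidel twist} \cite{Arn95,Sei99,Sei00}. An \emph{$A_2$-configuration} is a pair $(l,l')$ of such embeddings whose images $L$ and $L'$ meet transversely in exactly one point. For $n=2$ the square $\tau_l^2$ is smoothly isotopic to the identity. Seidel showed that it can nevertheless have infinite order in $\pi_0(\Symp(M,\omega))$ \cite{Sei99,Sei00}.

\subsubsection*{The twist in the $C^0$ symplectic mapping class group}

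Answering a question of Smith, Jannaud proved that this phenomenon persists for symplectic homeomorphisms. Our purpose is to give a simpler proof of his theorem.

\begin{thmx}[Jannaud \cite{Jan21}]\label{thmA}
Let $(l,l')$ be an $A_2$-configuration in a Liouville domain $(M^{2n},\omega)$ with $n\geq2$ and $2c_1(M,\omega)=0$. If $k$ is a non-zero integer, then $\tau_l^{2k}$ lies outside the connected component of the identity of $\overline{\Symp}(M,\omega)$.
\end{thmx}

The theorem is stated in \cite{Jan21} for even $n$, but parity plays no role below. It concerns connected components, and not only path components. It implies the same statement for any subgroup containing $\tau_l$, such as the closure of the symplectomorphisms supported in the interior. It also has the following consequences, both due to Jannaud.

\begin{corx}\label{corB}
In the situation of Theorem~\ref{thmA}, the class of $\tau_l^2$ has infinite order in $\pi_0(\overline{\Symp}(M,\omega))$.
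\end{corx}

\begin{corx}\label{corC}
In the situation of Theorem~\ref{thmA}, no $\tau_l^{2k}$ with $k\neq0$ is a uniform limit of Hamiltonian diffeomorphisms.
\end{corx}

The original proof shows that Floer barcodes are $C^0$-continuous. It combines the Abouzaid-Kragh theorem on exact Lagrangians in cotangent bundles \cite{AK18} with methods of Kislev-Shelukhin \cite{KS18} and Buhovsky-Humili\`ere-Seyfaddini \cite{BHS19}. It then distinguishes the powers of the twist by a rank computation based on Keating's iterated form \cite{Kea14} of Seidel's exact triangle \cite{Sei03}. For further uses of this method, see \cite{Jan22} and \cite[Section 8.6]{KSW26}. One can shorten it by keeping only the ranks and discarding the barcodes, but the result still rests on the Floer-theoretic classification of nearby Lagrangians \cite{FSS08,AK18} and on the exact triangle.

In dimension four, Jannaud \cite[Appendix A]{Jan21} gave a short argument for a weaker statement, which assumes an $A_3$-configuration. Atallah-Mak-Wu \cite[Section 5.1]{AMW25} argue similarly for four-dimensional Milnor fibres of type $A$. Both arguments use Hind's solution of the nearby Lagrangian conjecture for $T^*S^2$ \cite{Hin04,Hin12}. They are the closest predecessors of our proof.

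\subsection*{Techniques involved}

\subsubsection*{Squeezing}

A $C^0$-small symplectomorphism sends a Lagrangian sphere $S$ into a Weinstein neighbourhood of $S$. The four-dimensional arguments then use Hind's theorem to bring the image back \emph{onto} $S$. We only bring it back \emph{arbitrarily close to} $S$. This can be done in every dimension by rescaling the fibres, and the weaker property is still stable under composition.

\begin{thmx}\label{thmD}
Let $S\subset M$ be a Lagrangian sphere, and let $\varphi\in\Symp(M,\omega)$ lie in the connected component of the identity of $\overline{\Symp}(M,\omega)$. Then $\varphi(S)$ is Hamiltonian isotopic into every neighbourhood of $S$.
\end{thmx}

Fibrewise rescaling is a standard device. It appears in \cite[Section 3.2]{Jan21}, where it serves to confine holomorphic strips.

\subsubsection*{Gradings}

It remains to prove a statement about smooth objects.

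\begin{thmx}\label{thmE}
In the situation of Theorem~\ref{thmA}, there is a neighbourhood $V$ of $L'$ such that, for every $k\geq1$, the sphere $\tau_l^{2k}(L')$ is not Lagrangian isotopic to a sphere in $V$.
\end{thmx}

The squared twist along the \emph{other} sphere $L'$ is the identity near $L'$, but it shifts gradings there by $2(n-1)$. If $\tau_l^{2k}(L')$ could be squeezed into that region, a certain Floer group would be non-zero in a high degree. A direct computation shows that, for suitable representatives, no intersection point has so high a degree.

The grading shift, and the idea of using it to obstruct Lagrangian isotopies, are Seidel's \cite[Section 5]{Sei00}. So is the description of twisted fibres by geodesics \cite{Sei99}. Seidel's argument uses a third sphere, which we replace by the auxiliary twist and a phase estimate. We do not recover the continuity of barcodes, which is a separate result of \cite{Jan21}.

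\subsection*{Organisation}

Section~\ref{sec:prelim} fixes conventions and states the Floer theory that we quote. Section~\ref{sec:squeeze} proves Theorem~\ref{thmD}. Section~\ref{sec:phase} contains the phase estimate. Theorem~\ref{thmE}, Theorem~\ref{thmA} and the corollaries are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Since $H^1(S^n;\R)=0$, every isotopy of Lagrangian spheres is exact, and is therefore induced by a Hamiltonian isotopy supported in the interior of $M$. Except in Section~\ref{sec:squeeze}, we assume that $M$ is a Liouville domain with $2c_1(M,\omega)=0$.

\subsection{Gradings and Floer cohomology}

We follow \cite[Section 2]{Sei00}. Let $\calL\to M$ be the bundle of Lagrangian Grassmannians. Choose a compatible almost complex structure $J$ and a nowhere vanishing complex linear form $\Omega$ on $(\Lambda^n_\C TM)^{\otimes2}$. The \emph{phase} of a Lagrangian subspace $\Lambda$ with basis $e_1,\dots,e_n$ is
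$$\Theta(\Lambda)=\tfrac1{2\pi}\arg\Omega\big((e_1\wedge\dots\wedge e_n)^{\otimes2}\big)\in\R/\Z .$$
On each fibre of $\calL$, the map $\Theta$ represents the Maslov class.

A \emph{grading} of a Lagrangian sphere $X$ is a continuous lift $\alpha_X:X\to\R$ of $z\mapsto\Theta(T_zX)$. Gradings exist because $X$ is simply connected, and they can be carried along isotopies. We write $X\simeq Y$ for isotopic graded spheres. For $j\in\Z$, we write $X\langle j\rangle$ for $X$ with the grading $\alpha_X+j$.

A grading of a symplectomorphism $f$ is a continuous lift $\beta:\calL\to\R$ of $\Lambda\mapsto\Theta(Df\,\Lambda)-\Theta(\Lambda)$. Graded symplectomorphisms form a group, which acts on graded spheres by
$$\alpha_{f(X)}(f(z))=\alpha_X(z)+\beta(T_zX).$$

Suppose that graded spheres $X$ and $Y$ are transverse at $z$. There are an orthonormal basis $(e_j)$ of $T_zY$ and numbers $s_j\in(0,1)$ such that the vectors $e^{i\pi s_j}e_j$ span $T_zX$. The \emph{index} of $z$ is the integer
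\begin{equation}\label{eq:index}
I(X,Y;z)=\alpha_Y(z)-\alpha_X(z)+s_1+\dots+s_n .
\end{equation}

The following theorem is our only input from the theory of holomorphic curves.

\begin{thm}[Floer \cite{Flo88}; see {\cite[Section 2]{Sei00}}, {\cite[Chapter II]{Sei08}}]\label{thm:floer}
To graded Lagrangian spheres $X,Y\subset M$ is associated a $\Z$-graded $\Z/2$-vector space $HF^*(X,Y)$ with the following properties.
\begin{enumerate}
\item If $X$ and $Y$ are transverse, it is the cohomology of a complex with basis $X\cap Y$, graded by the index.
\item Up to isomorphism, it is unchanged by graded isotopies of $X$ or $Y$. It is also unchanged when a graded symplectomorphism supported in the interior is applied to both.
\item $HF^*(X,Y\langle j\rangle)\cong HF^{*-j}(X,Y)$.
\end{enumerate}
\end{thm}

We will use it through a standard consequence, which needs no transversality.

\begin{lemma}\label{lem:point}
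If $HF^D(X,Y)\neq0$, then some $z\in X\cap Y$ satisfies $\alpha_Y(z)-\alpha_X(z)\geq D-n$.
\end{lemma}

\begin{proof}
Take Hamiltonian perturbations $Y_j$ of $Y$ that are transverse to $X$ and converge smoothly to $Y$. Each $X\cap Y_j$ contains a point $z_j$ of index $D$. By \eqref{eq:index}, $\alpha_{Y_j}(z_j)-\alpha_X(z_j)>D-n$. Let $z$ be a limit point of the $z_j$.
\end{proof}

\subsection{Models for the even powers of a twist}\label{sec:models}

Write
$$T^*S^n=\{(u,v)\in\R^{n+1}\times\R^{n+1}:\ |v|=1,\ \langle u,v\rangle=0\},\qquad \omega=\textstyle\sum_j du_j\wedge dv_j .$$
A \emph{chart} for a parametrised Lagrangian sphere $S$ is a symplectic embedding of a disc bundle $\{|u|\leq\rho\}$ into the interior of $M$ that extends the parametrisation. Charts exist by Weinstein's theorem. We identify the disc bundle with its image $U$, and set $U_\varepsilon=\{|u|<\varepsilon\}$.

Off the zero section, the unit-speed geodesic flow is
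$$\sigma_t(u,v)=\Big(\cos t\;u-\sin t\;|u|\,v,\ \ \cos t\;v+\sin t\;\frac u{|u|}\Big).$$
Let $m$ be an even integer. A \emph{profile of order $m$} is a smooth function $\theta:[0,\rho]\to\R$ that vanishes near $\rho$ and equals $m\pi-cr$ near $r=0$, for some $c\in\R$. It is \emph{flat} if $c=0$. Set
$$T_\theta(u,v)=\sigma_{\theta(|u|)}(u,v)\quad\text{on }U,\qquad T_\theta=\mathrm{Id}\quad\text{outside }U .$$
Off $S$, this is the time-one map of a Hamiltonian that depends only on $|u|$ in $U$. Near $S$, it is the ordinary geodesic flow at time $-c$, because $\sigma_{m\pi}=\mathrm{Id}$. So $T_\theta$ is a symplectomorphism. It fixes $S$ pointwise, and its inverse is $T_{-\theta}$.

The Dehn-Seidel twist is defined by the same formula with $\theta=\pi$ near $0$. Its isotopy class depends only on the parametrised sphere \cite[Section 5]{Sei00}. Hence, for $\theta$ flat of order $m$, the map $T_\theta$ represents the $m$-th power of the twist.

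Each $T_\theta$ has a unique grading that vanishes outside $U$. Indeed, the function $\Theta(DT_\theta\,\Lambda)-\Theta(\Lambda)$ is null-homotopic on each fibre of $\calL$, and $U$ is simply connected, so the function lifts to $\R$ over $U$. Near the connected set $\partial U$ the lift is an integer constant, which we normalise to be $0$. We always use this grading. Since profiles of order $m$ form a convex set,
\begin{equation}\label{eq:convex}
T_{\theta_0}(X)\simeq T_{\theta_1}(X)\quad\text{for all graded $X$ and all $\theta_0,\theta_1$ of the same order.}
\end{equation}

Suppose that a Lagrangian sphere $N$ meets $S$ transversely in a single point $q$. A chart for $S$ is \emph{adapted to $N$} if $N\cap U$ is the fibre over $q$. Such charts exist. In cotangent coordinates centred at $q$, with $x$ on the base and $y$ on the fibre, $N$ is locally a graph $x=\nabla g(y)$ with $g(0)=0$ and $\nabla g(0)=0$. The flow of a cut-off of $\pm g(y)$ fixes $S$ pointwise and carries the fibre to $N$ near $q$. It suffices to compose the chart with this flow and decrease $\rho$.

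Finally, a chart carries a standard phase. Identify $T_{(u,v)}T^*S^n$ with $v^\perp\otimes\C$ by
\begin{equation}\label{eq:split}
(\dot u,\dot v)\longmapsto\dot u^\perp+i\,\dot v ,
\end{equation}
where $\dot u^\perp$ is the orthogonal projection of $\dot u$ to $v^\perp$. Multiplication by $i$ defines a compatible almost complex structure $J_0$ on $U$. The square of the determinant, taken in an orthonormal basis of $v^\perp$, defines a phase $\Theta_0:\calL|_U\to\R/\Z$. In a chart adapted to $N$, the structure $J_0$ exchanges $T_qS$ and $T_qN$, and $\omega(\cdot,J_0\cdot)$ restricts to the round metric on $T_qS$.

\section{Squeezing a Lagrangian sphere}\label{sec:squeeze}

In this section $M$ is any compact symplectic manifold.

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $G$ be the set of $f\in\Symp(M,\omega)$ such that, for every open neighbourhood $V$ of $S$, some $h\in\Ham(M,\omega)$ satisfies $hf(S)\subset V$. We must show that $\varphi\in G$.

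\emph{Step 1: $G$ contains all $C^0$-small symplectomorphisms.} Fix a chart $U$ for $S$, and $\delta>0$ such that $U$ contains the $\delta$-neighbourhood of $S$. If $d_{C^0}(f,\mathrm{Id})<\delta$, then $f(S)\subset U$. The map $(u,v)\mapsto(tu,v)$ multiplies $\omega$ by $t$. So the images of $f(S)$ under these maps, for $0<t\leq1$, form an isotopy of Lagrangian spheres. For small $t$ they lie in any given neighbourhood of $S$. Hence $f\in G$.

\emph{Step 2: $G$ is closed under composition.} Let $f,g\in G$, and let $V$ be an open neighbourhood of $S$. Choose $h\in\Ham(M,\omega)$ with $hf(S)\subset V$. Then $(hf)^{-1}(V)$ is again an open neighbourhood of $S$, so it contains $h'g(S)$ for some $h'\in\Ham(M,\omega)$. The Hamiltonian diffeomorphism $h\circ(fh'f^{-1})$ sends $fg(S)$ to $hfh'g(S)\subset V$. Hence $fg\in G$.

\emph{Step 3: conclusion.} Let $f\in G$ and $g\in\Symp(M,\omega)$ satisfy $d_{C^0}(f,g)<\delta$. Then $d_{C^0}(gf^{-1},\mathrm{Id})<\delta$, so $g=(gf^{-1})f\in G$ by Steps 1 and 2. Thus $G$ and $\Symp(M,\omega)\setminus G$ are at distance at least $\delta$. Their closures are therefore disjoint closed sets that cover $\overline{\Symp}(M,\omega)$. The first contains the identity, and hence its whole connected component. So $\varphi\in G$.
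\end{proof}

\section{The phase of a twisted sphere}\label{sec:phase}

Let $S$ be a parametrised Lagrangian sphere, and let $N$ be a graded Lagrangian sphere meeting it transversely in a single point $q$. Fix a chart $U$ for $S$ adapted to $N$, and assume that $J=J_0$ at the point $q$.

Part (a) of the next proposition is Seidel's grading shift. Part (b) says that, with a steep profile, the phase near $q$ stays below this shift by a definite amount.

\begin{prop}\label{prop:phase}
Let $m\geq2$ be even.
\begin{itemize}
\item[(a)] If $\theta$ is flat of order $m$, then $S$ has a neighbourhood on which $T_\theta$ is the identity and its grading is the constant $m(n-1)$.
\item[(b)] There is a neighbourhood $W$ of $q$ with the following property. For every $\varepsilon\in(0,\rho)$, there is a profile $\theta$ of order $m$, supported in $[0,\varepsilon)$, such that the graded spheres $Y_\pm=T_{\pm\theta}(N)$ satisfy
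$$\pm\big(\alpha_{Y_\pm}(z)-\alpha_N(q)\big)<m(n-1)-\frac n4\qquad\text{for all }z\in Y_\pm\cap W .$$
\end{itemize}
\end{prop}

Both parts follow from one formula, for which we need two definitions.

First, $\Theta$ and $\Theta_0$ both represent the Maslov class on the fibres of $\calL|_U$, and $U$ is simply connected. So $\Theta-\Theta_0$ lifts to $\R$. It is constant on the fibre $\calL_q$, because $J=J_0$ at $q$. We can therefore write
$$\Theta=\Theta_0+\eta+\text{constant}\pmod\Z ,$$
where $\eta:\calL|_U\to\R$ is continuous and vanishes on $\calL_q$.

Second, let $\theta$ be a profile of order $m$, of any sign. For $r>0$, the non-zero complex number $r\cos\theta(r)+i\sin\theta(r)$ lies in the same quadrant as $e^{i\theta(r)}$. Let $\psi(r)$ be its argument with $|\psi(r)-\theta(r)|<\pi/2$. Then $\psi$ is continuous, and
\begin{equation}\label{eq:quadrant}
\theta(r)\leq j\pi/2\ \Longrightarrow\ \psi(r)\leq j\pi/2\qquad(j\in\Z).
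\end{equation}
Wherever $\theta(r)=m\pi-cr$ and $|cr|<\pi/2$, we have
\begin{equation}\label{eq:psi}
\psi(r)=m\pi-\arctan\frac{\tan(cr)}r .
\end{equation}
In particular, $\psi$ extends continuously to $r=0$. Set
$$p_\theta(r)=\frac1\pi\Big(\arctan\theta'(r)+(n-1)\,\psi(r)\Big).$$
This function vanishes near $r=\rho$, and $p_{-\theta}=-p_\theta$.

\begin{lemma}\label{lem:formula}
Let $Y=T_\theta(N)$. At every point $z=(u,v)$ of $Y\cap U$,
$$\alpha_Y(z)=\alpha_N(q)+p_\theta(|u|)+\eta(T_zY).$$
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:phase}]
(a) Choose $\varepsilon>0$ such that $\theta=m\pi$ on $[0,\varepsilon]$. On the connected set $U_\varepsilon$, the map $T_\theta$ is the identity, so its grading is an integer constant. By Lemma~\ref{lem:formula} at $z=q$ and by \eqref{eq:psi} with $c=0$, this constant is $p_\theta(0)=m(n-1)$.

(b) Since $\calL_q$ is compact, $q$ has a neighbourhood $W\subset U$ over which $|\eta|<n/12$. Given $\varepsilon$, choose $c\geq\sqrt3$ with $\pi/c<\varepsilon$. Let $\theta$ be a non-increasing profile, supported in $[0,\varepsilon)$ and equal to $m\pi-cr$ on $[0,\pi/c]$. We claim that
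\begin{equation}\label{eq:bound}
p_\theta(r)\leq m(n-1)-\frac n3\qquad\text{for all }r .
\end{equation}

Suppose first that $0<r\leq\pi/c$. Then $\arctan\theta'(r)=-\arctan c\leq-\pi/3$. We also have $\psi(r)\leq m\pi-\pi/3$. For $cr<\pi/2$ this follows from \eqref{eq:psi} and $\tan(cr)\geq cr$, and for $cr\geq\pi/2$ it follows from \eqref{eq:quadrant}. These two inequalities give \eqref{eq:bound}, which extends to $r=0$ by continuity.

Suppose now that $r\geq\pi/c$. Then $\theta'(r)\leq0$, and $\psi(r)\leq(m-1)\pi$ by \eqref{eq:quadrant}. So $p_\theta(r)\leq m(n-1)-(n-1)$, which implies \eqref{eq:bound} because $n\geq2$.

Part (b) now follows from Lemma~\ref{lem:formula} applied to $\pm\theta$, since $\frac n3-\frac n{12}=\frac n4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
Write $q=(0,v_0)$. The disc $Y\cap U$ consists of the points $T_\theta(re,v_0)$, where $0\leq r\leq\rho$ and $e$ is a unit vector orthogonal to $v_0$. Writing $\theta$ for $\theta(r)$, such a point is
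$$u=r\hat e,\qquad v=\cos\theta\;v_0+\sin\theta\;e,\qquad\text{where }\ \hat e=\cos\theta\;e-\sin\theta\;v_0 .$$
Let $r>0$, and let $w_2,\dots,w_n$ be an orthonormal basis of $\{v_0,e\}^\perp$. Differentiate with respect to $r$, and with respect to $e$ in the directions $w_j$. Under \eqref{eq:split}, this gives the following basis of $T_zY$:
$$(1+i\theta')\,\hat e,\qquad(r\cos\theta+i\sin\theta)\,w_j\quad(2\leq j\leq n).$$
Since $\hat e,w_2,\dots,w_n$ is an orthonormal basis of $v^\perp$, we get $\Theta_0(T_zY)=p_\theta(r)$ modulo $\Z$. By continuity this also holds at $r=0$.

The continuous function $\alpha_Y(z)-p_\theta(|u|)-\eta(T_zY)$ is thus constant modulo $\Z$, and hence constant on the disc $Y\cap U$. Near $\partial U$, the graded spheres $Y$ and $N$ coincide and $p_\theta=0$. So the constant is the same as for the zero profile. For that profile, evaluation at $q$ gives $\alpha_N(q)$.
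\end{proof}

\section{The Dehn-Seidel twist among symplectic homeomorphisms}\label{sec:main}

\subsection{A twisted sphere cannot be squeezed}

\begin{proof}[Proof of Theorem~\ref{thmE}]
\emph{Step 1: choices.} Let $L\cap L'=\{q\}$. Choose a chart $U$ for $l$ adapted to $L'$, and choose $J$ equal at $q$ to the structure $J_0$ of this chart.

The statement involves only the image of $l'$, so we may reparametrise $L'$. The diffeomorphisms $v\mapsto Av/|Av|$ of $S^n$, with $A\in GL_{n+1}(\R)$, realise all linear automorphisms of a tangent space. We may therefore assume that the round metric on $T_qL'$ is $\omega(\cdot,J\cdot)$. Choose a chart $U'$ for $L'$ adapted to $L$. Its standard structure also equals $J$ at $q$, because a compatible complex structure exchanging $T_qL$ and $T_qL'$ is determined by the metric that it induces on $T_qL'$.

Grade $L$ and $L'$ arbitrarily. Proposition~\ref{prop:phase} now applies both to $(S,N)=(L,L')$ and to $(S,N)=(L',L)$. Since $J(T_qL')=T_qL$, formula \eqref{eq:index} gives
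$$d:=I(L,L';q)=\alpha_{L'}(q)-\alpha_L(q)+\frac n2 .$$

Let $m=2k\geq2$. Let $a$ be the map $T_\theta$ given by a flat profile of order $m$ in $U$, so that $a$ is isotopic to $\tau_l^{2k}$. Let $b$ be the map given by a flat profile of order $2$ in $U'$. By Proposition~\ref{prop:phase}(a), there is a neighbourhood $V$ of $L'$ on which $b$ is the identity, with grading $2(n-1)$. Assume, for a contradiction, that $a(L')$ is Lagrangian isotopic to a sphere $K\subset V$. Grade $K$ so that $K\simeq a(L')$.

\emph{Step 2: a Floer group in high degree.} Near $L$, the map $a$ is the identity, with grading $m(n-1)$. So $a(L')$ meets $L$ only at $q$, transversely and with index $d+m(n-1)$. Hence $HF^*(L,a(L'))$ is non-zero in that degree.

Since $K\subset V$, we have $b(K)=K\langle2(n-1)\rangle$. Theorem~\ref{thm:floer} gives
$$HF^*(b^{-1}(L),a(L'))\cong HF^*(b^{-1}(L),K)\cong HF^*(L,b(K))\cong HF^{*-2(n-1)}(L,a(L')).$$
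The group on the left is therefore non-zero in degree
$$D=d+(m+2)(n-1).$$

\emph{Step 3: that degree is not reached.} Let $W$ be the neighbourhood of $q$ given by Proposition~\ref{prop:phase}(b) for the chart $U$ and the order $m$. Let $W'$ be the one for $U'$ and the order $2$. Since $L\cap L'=\{q\}$, we can choose $\varepsilon$ so small that $U_\varepsilon\cap U'_\varepsilon\subset W\cap W'$. Let $\theta_1$ and $\theta_2$ be the corresponding profiles, of orders $m$ and $2$. Set
$$Y=T_{\theta_1}(L')\quad\text{(twisting in $U$)},\qquad X=T_{-\theta_2}(L)\quad\text{(twisting in $U'$)}.$$
By \eqref{eq:convex}, $Y\simeq a(L')$ and $X\simeq b^{-1}(L)$. So $HF^D(X,Y)\neq0$, and Lemma~\ref{lem:point} gives a point $z\in X\cap Y$ with
\begin{equation}\label{eq:lower}
\alpha_Y(z)-\alpha_X(z)\ \geq\ D-n\ =\ \alpha_{L'}(q)-\alpha_L(q)+(m+2)(n-1)-\frac n2 .
\end{equation}

We have $Y\subset L'\cup U_\varepsilon$. We also have $X\cap L'=\{q\}$, because $T_{-\theta_2}$ fixes $L'$ pointwise. Hence $z\in U_\varepsilon$. Symmetrically, $z\in U'_\varepsilon$. So $z\in W\cap W'$, and Proposition~\ref{prop:phase}(b) gives
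$$\alpha_Y(z)-\alpha_{L'}(q)<m(n-1)-\frac n4,\qquad\alpha_L(q)-\alpha_X(z)<2(n-1)-\frac n4 .$$
The sum of these two inequalities contradicts \eqref{eq:lower}.
\end{proof}

\begin{rk}
The mechanism is visible at the point $q$. For flat profiles, $q$ is an intersection point of index exactly $D$. As the profiles steepen, the two tangent spaces at $q$ rotate towards each other, each by the angle $\arctan c$. They pass through one another at $c=1$, and the index of $q$ drops by $n$. The estimate \eqref{eq:bound} ensures that no other intersection point takes its place.
\end{rk}

\subsection{Connected components of the powers of the twist}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The identity component of $\overline{\Symp}(M,\omega)$ is a subgroup, so we may assume that $k\geq1$. If it contained $\tau_l^{2k}$, then by Theorem~\ref{thmD} the sphere $\tau_l^{2k}(L')$ would be Hamiltonian isotopic into every neighbourhood of $L'$. This contradicts Theorem~\ref{thmE}.
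\end{proof}

\begin{proof}[Proof of Corollaries~\ref{corB} and~\ref{corC}]
The path component of the identity is contained in its connected component, so Corollary~\ref{corB} holds with either meaning of $\pi_0$. The $C^0$-closure of $\Ham(M,\omega)$ in $\overline{\Symp}(M,\omega)$ is connected and contains the identity, which gives Corollary~\ref{corC}.
\end{proof}

\end{document}
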